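# Fulde-Ferrell Order without Spin Imbalance in Exact Ground States of Driven Tube Arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mean-field theory predicts that a moving optical lattice can make a spin-balanced Fermi gas a Fulde-Ferrell (FF) superfluid. Here we prove that such order survives all quantum fluctuations in a three-dimensional array of driven tubes coupled by pair tunneling. For tightly bound pairs, every pure ground-state phase has a nonzero pair amplitude in every layer. Its phase advances between layers by an explicit angle $Q$, up to an arbitrarily small error that is independent of the number of layers. The angle covers the Brillouin zone as the drive is detuned. It also varies with the interaction at fixed hopping, so no fixed gauge transformation removes it. No pairing ansatz is used.

---

In an FF superfluid the pair amplitude winds as $e^{iQx}$ [1]. Zheng, Qu, Zou, and Zhang proposed to obtain this state at equal spin populations by mixing the $s$ and $p_x$ bands of an optical lattice with a moving lattice [2]. Their evidence was a numerical mean-field minimization over single plane waves. Later spin-balanced schemes rely on approximate many-body theory or one-dimensional numerics [3]. Fluctuations are a serious concern: a recent $T$-matrix study finds that they destabilize the mean-field FF states of the imbalanced cubic lattice [4]. Exact finite-momentum pairing is known for flat bands with specially constructed interactions [5] and for interactions local in momentum space [6]. Superconducting long-range order has been proved for $\pi$-flux fermions with pair hopping [7] and for the strongly attractive Hubbard model [8], where symmetry fixes the pair momentum. We know of no proof, for a short-range fermion model, of pair order whose momentum is set by the interaction.

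In this Letter we give such a proof for an array built from the driven chains of Ref. [2]. There are two main results.

1) Every pure ground-state phase breaks the $U(1)$ symmetry in every layer and is a helix of pitch close to $Q$. Generically its modulus is also constant to any prescribed accuracy. The bounds are uniform in the length of the tubes and give off-diagonal long-range order in three dimensions.

2) The pitch $Q$ follows from a two-site formula. For the $s$-$p$ chain it can be placed anywhere in the Brillouin zone, and it changes with the attraction $U$. In a three-orbital chain, raising $U$ alone takes $Q$ from zero to a finite value.

The transverse coupling of our array differs from that of Ref. [2], as described below. All proofs are in the Supplemental Material.

*Driven tubes with bound pairs*: Consider a tube with sites $x=1,\dots,n$, where $n\ge2$ and the lattice constant is 1. Each site holds finitely many orbitals. Let $A_x$ be the on-site Hamiltonian, including the interaction and the chemical potential. The hopping is spin independent:

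$$T_x=\sum_{ij\sigma}t_{ij}\,c^\dagger_{x+1,i\sigma}c_{x,j\sigma}+\mathrm{H.c.},\qquad \lambda=\|T_x\| .$$

The matrix $t$ is arbitrary and may be complex. We assume:

**(P)** $A\ge0$ conserves particle number and spin. Its kernel is spanned by two singlets $|0\rangle$ and $|1\rangle$, the second having two more atoms than the first. Its lowest nonzero eigenvalue is $\Gamma$.

The operator $b=|0\rangle\langle1|$ removes a bound pair, and $\nu=b^\dagger b$.

Our main example is the rotating-frame $s$-$p$ chain of Ref. [2]:

$$A=\sum_\sigma c_\sigma^\dagger\begin{pmatrix}h-\mu&\Omega\\ \Omega&-h-\mu\end{pmatrix}c_\sigma-U\Big(d_{ss}^\dagger d_{ss}+d_{sp}^\dagger d_{sp}+\tfrac34d_{pp}^\dagger d_{pp}\Big),$$

$$t=\begin{pmatrix}-t_s&(\beta-i\alpha)/2\\(\beta-i\alpha)/2&t_p\end{pmatrix}.\tag{1}$$

The $d$'s annihilate the three normalized on-site singlets. The couplings have the ratio used in Ref. [2], and we also keep the spin-exchange term of the contact interaction. We take $t_s,t_p,\Omega>0$ and $\alpha\ne0$, and set $E=\sqrt{h^2+\Omega^2}$. Condition (P) holds for $0<U<3E$ when $2\mu$ equals the lowest on-site pair energy $E_2$.

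*Many-body Hamiltonian*: Place tubes at the points $r\in\mathbb Z^2$, colored as a checkerboard. Even tubes have the Hamiltonian

$$H_r=\sum_x(A_x+\zeta J\nu_x)+\sum_{x<n}T_x ,$$

where $\zeta$ detunes the chemical potential. Odd tubes carry the image of $H_r$ under the antiunitary particle-hole map $\Theta c\,\Theta^{-1}=c^\dagger$. Their pair annihilator is $\Theta b^\dagger\Theta^{-1}$, which we again call $b$. For the $s$-$p$ chain, an odd tube has the same attraction and reversed $h,\alpha,\beta$, up to level shifts and a gauge change.

Bound pairs tunnel between neighboring tubes with $J>0$:

$$H=\sum_rH_r-\frac J2\sum_{x,\langle rr'\rangle}\big(b^\dagger_{xr}b_{xr'}+\mathrm{H.c.}\big).\tag{2}$$

This Hamiltonian has finite range, conserves particle number, and is invariant under spin rotations. A *layer* is the set of sites with a given $x$.

Along a tube, a pair moves by first breaking apart. Let $R$ be the inverse of $A_x+A_{x+1}$ on its range, extended by zero. Define

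$$K=\langle0_x1_{x+1}|T_xRT_x|1_x0_{x+1}\rangle,\qquad Q=\arg K,\qquad \kappa=|K|\Gamma/\lambda^2\le1 .\tag{3}$$

*Ground-state phase*: Call a state *invariant* if it is unchanged by the transverse translations that preserve the checkerboard. A *ground state* is an invariant state of minimal energy per tube. A *pure phase* is an extremal ground state. Pure phases exist, and every ground state is a mixture of them. In a pure phase, transverse averages of local observables do not fluctuate [9].

**Theorem.** *There are universal constants $c_0,C>0$ with the following property. Assume (P), $K\neq0$, $J\le\Gamma$, $|\zeta|\le c_0$, and $\eta:=\lambda^2/(\Gamma J)\le c_0$. Then, for every $n$ and every pure phase of (2):*

*(i) The amplitude $\psi_x=\langle b_{xr}\rangle$ does not depend on $r$, and $|\psi_x|\ge1/8$ for all $x$.*

*(ii) For all $x<n$,*

$$\Big|\arg\Big(\frac{\psi_{x+1}}{\psi_x}e^{-iQ}\Big)\Big|\le C\Big[\eta^{1/4}+\Big(\frac{\lambda+J}{\kappa\Gamma}\Big)^{1/2}\Big].\tag{4}$$

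*(iii) For all but countably many $\zeta$ there is a number $m(\zeta)\ge1/8$ such that $\max_x\big||\psi_x|-m(\zeta)\big|\to0$ as $\eta\to0$ and $J/\Gamma\to0$ with $\kappa$ bounded below. The convergence is uniform in $n$ and in the pure phase.*

Any prescribed accuracy is thus reached at fixed nonzero couplings with $\lambda^2/\Gamma\ll J\ll\Gamma$. The atomic pair amplitudes follow the same helix, since $\langle c_{i\downarrow}c_{j\uparrow}\rangle=\langle0|c_{i\downarrow}c_{j\uparrow}|1\rangle\psi_x+O(\lambda/\Gamma)$ on even tubes, and similarly on odd ones.

The spin of each tube is separately conserved, and $b$ is a singlet. Averaging a pure phase over the spin rotations of each tube gives a ground state with the same $\psi_x$ and exactly equal spin populations in every orbital.

*Pair momentum*: For the chain (1), define the mixing angle $\vartheta\in(0,\pi/2)$ by $\cos2\vartheta=-h/E$. We find

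$$Q=Q_0\Big(\vartheta-\frac{U\sin^3\vartheta\cos\vartheta}{16E}\Big)+O(U^2),$$

$$Q_0(\vartheta)=2\arg\big(t_s\cot\vartheta-t_p\tan\vartheta+\beta-i\alpha\big).\tag{5}$$

As $h/\Omega$ is swept, $Q_0$ takes every nonzero value modulo $2\pi$. For comparison, the momenta reported in Ref. [2] are a few tenths of $\pi$. Since $Q_0'\ne0$, the pitch changes with $U$ already at first order. By analyticity, $K\ne0$ and $Q\ne0$ for all but isolated $U\in(0,3E)$.

The $U$ dependence shows that the winding is physical. A gauge change $c_x\to e^{iqx}c_x$ shifts the pitch by the same amount for every $U$. Once the error in (4) is small, two values of $U$ with different $Q$ have provably different pitches in any common gauge.

The tubes need not alternate. Take the three-orbital site

$$A=-\Omega\sum_\sigma(c^\dagger_{1\sigma}c_{2\sigma}+c^\dagger_{2\sigma}c_{3\sigma}+\mathrm{H.c.})-U\sum_i(n_{i\uparrow}-\tfrac12)(n_{i\downarrow}-\tfrac12)+\text{const},$$

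with $t=\mathrm{diag}(t_1,t_2,t_3)$ and $\zeta=0$. This tube is its own particle-hole image, so (2) is fully translation invariant. Condition (P) holds for small and for large $U/\Omega$, and

$$Q\to2\arg(t_1+t_3)\ \ (U/\Omega\to0),\qquad Q\to\arg(4t_1^2+t_2^2+4t_3^2)\ \ (U/\Omega\to\infty),\tag{6}$$

provided the arguments are defined. For real $t_1=t_3$ and $t_2^2=8it_1^2$, the interaction moves $Q$ from $0$ to $\pi/4$.

*Stability of the helix*: The theorem covers all pure phases. For $Q\neq0,\pi$ and a small enough error in (4), it excludes the normal state, the zero-momentum superfluid, and Larkin-Ovchinnikov standing waves as ground states.

The helix is also distinct from a flowing superfluid. Rotating the $U(1)$ phase of all layers beyond $x$ changes only $T_x$. The energy is stationary under this rotation, so no net current crosses any interface. Physically, each interface is a Josephson junction with an anomalous equilibrium phase, as in Ref. [10].

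The bounds pass to any limit state as $n\to\infty$, which is a ground state on $\mathbb Z^3$. For a finite region $\Lambda$, put $B=\sum_\Lambda\psi_x^*b_{xr}$. The inequality $\langle B^\dagger B\rangle\ge|\langle B\rangle|^2$ shows that the pair density matrix in $\Lambda$ has an eigenvalue of at least $|\Lambda|/64$. This is off-diagonal long-range order in three dimensions.

*Experimental signatures*: Let $\hat\psi(q)=\sum_x\psi_xe^{-iqx}$. By Parseval's identity and (i)-(iii), the mean of $|e^{iq}-e^{iQ}|^2$ in the normalized distribution $|\hat\psi(q)|^2$ is $o(1)+O(1/n)$. The condensate therefore appears near $(Q,0,0)$ in the pair momentum distribution, and this feature shifts with the scattering length.

Moving lattices have been used to couple two and three orbitals [11]. Driven pair tunneling has been observed, including with suppressed single-atom tunneling [12]. We do not derive (2) from a specific laser configuration.

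*Discussion*: The infrared-bound method [13,14] normally uses reflection positivity in every direction, which the complex hopping $T_x$ does not provide. We use it only across the tubes, where it holds for arbitrary $t$. The numerical margin in (i) is that of Kennedy, Lieb, and Shastry [14].

Two further steps control the direction along the tubes. A weak-measurement argument gives the infrared bound in every ground state, layer by layer. Gaussian domination, with one layer supplying the field for another, then shows that the layers decorrelate apart from their order parameters. Related bounds beyond periodic states appear in Ref. [15] for classical spins. Reference [8] has such bounds for the Heisenberg model and also uses local measurements.

The result has definite limits. It concerns zero temperature, tightly bound pairs, and the rotating-frame Hamiltonian, and the constants are not optimized. The lattice of Ref. [2], with single-atom transverse hopping, is not covered. We bound every phase step but do not prove that all steps are exactly equal, so an infinitely sharp Bragg peak along $x$ remains unproved. The exceptional set in (iii) might contain $\zeta=0$.

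---

## Supplemental Material

### S1. Conventions and unpaired atoms

Each term of $H$ is even in the fermion operators of every tube. A Jordan-Wigner transformation along the tubes therefore turns $H$ into a finite-range spin Hamiltonian. In it, $T_x$ acts on two sites and reverses the number parity of both. We set $T_0=T_n=0$.

Let $P$ project onto $\mathrm{span}\{|0\rangle,|1\rangle\}$, the *doublet*. Write $b=S^1+iS^2$ and $S^3=[b,b^\dagger]/2$. These operators form a spin $\frac12$ on the doublet, vanish off it, and commute with $A$. A transverse bond is $-J(S^1S^1+S^2S^2)$.

On odd tubes, $A,T,P,\nu$ denote the $\Theta$-images of the even-tube operators. By the definition of $b$, the operators $S^1$ and $S^2$ are also $\Theta$-images. We identify an odd tube with the complex conjugate of an even one.

Energies are per tube, and expectations are averaged over the two sublattices unless stated otherwise. We put $\varepsilon=\lambda/\Gamma$, so that $\lambda\varepsilon=\eta J$ and $\varepsilon^2\le\eta$. The letter $C$ denotes universal constants.

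If $\Pi$ is a projector and $\Pi O\Pi=0$, then $O=(1-\Pi)O+\Pi O(1-\Pi)$, and so

$$|\langle O\rangle|\le2\|O\|\langle1-\Pi\rangle^{1/2}.\tag{S1}$$

This applies with $\Pi=P_{xr}$ to any operator that reverses the parity of site $(x,r)$.

Let $H^{(x)}$ collect the terms of $H$ that lie within layer $x$. Let $J\mathcal E(\zeta)$ be its minimal energy.

**Lemma 1.** *In every ground state, $\langle1-P_x\rangle\le16\varepsilon^2$ and $\langle H^{(x)}\rangle\le J[\mathcal E(\zeta)+16\eta]$.*

*Proof.* Put $p=\langle1-P_x\rangle$. On each site of layer $x$, measure $P$. If the outcome is $0$, reset the site to the doublet state with $\nu=0$. This sets the expectations of $A_x,T_{x-1},T_x$ to zero and leaves those of all other terms unchanged. Minimality and (S1) give

$$\Gamma p\le\langle A_x\rangle\le|\langle T_{x-1}+T_x\rangle|\le4\lambda\sqrt p .$$

Hence $p\le16\varepsilon^2$ and $|\langle T_{x-1}+T_x\rangle|\le16\eta J$.

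The same reset shows that ground states of an isolated layer lie in the doublet. Replace layer $x$ by such a state, independent of the other layers. The two hopping energies again vanish, and minimality gives the second bound. ∎

Thus $\mathcal E(\zeta)$ is the ground-state energy of the spin-$\frac12$ XY model in a staggered field. It is independent of $A$. It is concave, hence differentiable outside a countable set.

### S2. Reflection inequalities

Take a transverse torus of even side $L\ge4$, and let $E_L$ be the lowest eigenvalue of $H$. Write

$$(u,Dv)=\sum_{\langle rr'\rangle}(u_r-u_{r'})(v_r-v_{r'}).$$

The symbol of $D$ is $4(1-\gamma_k)$, where $\gamma_k=(\cos k_1+\cos k_2)/2$.

**Lemma 2.** *For real $u_r$, any layer $x$, and $a=1,2$,*

$$H-E_L+J(u,DS^a_x)+\tfrac J2(u,Du)\ge0 .\tag{S2}$$

*The same holds for $H^{(x)}$ with its own lowest eigenvalue $JL^2\mathcal E_L(\zeta)$. If $\zeta$ is replaced by site-dependent values $\zeta_r$ from a finite set, then*

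$$H^{(x)}(\{\zeta_r\})\ge J\sum_r\mathcal E_L(\zeta_r).\tag{S3}$$

*Proof.* The argument is that of Refs. [13,14]. We check that complex hopping is allowed. For Hermitian matrices, consider

$$X\otimes1+1\otimes\overline{X'}-\sum_iB_i\otimes\overline{B_i'} .$$

Represent its ground vector by a matrix $M=\sum_js_jv_jw_j^\dagger$ in singular value form. Each cross term satisfies

$$\mathrm{Re}\,\mathrm{Tr}(M^\dagger BMB')\le\tfrac12\sum_{jl}s_js_l\big(|v_j^\dagger Bv_l|^2+|w_j^\dagger B'w_l|^2\big).$$

Use $(MM^\dagger)^{1/2}$ and $(M^\dagger M)^{1/2}$ as trial vectors. It follows that the lowest eigenvalue is at least the mean of those of two symmetrized operators, one built from unprimed matrices only and the other from primed matrices only.

A reflection between rows of tubes exchanges even and odd tubes, so $H$ has this form. Adding the field replaces each bond term $-JS^a_rS^a_{r'}$ in layer $x$ by

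$$\tfrac J2(S^a_r+u_r-S^a_{r'}-u_{r'})^2-\tfrac J2\big[(S^a_r)^2+(S^a_{r'})^2\big],$$

which preserves the form. Hence the lowest eigenvalue for $u$ is at least the mean of those for its two reflected copies.

A minimizing $u$ exists, because the energy diverges with $(u,Du)$. Choose one with the fewest bonds on which $u_r\ne u_{r'}$. If there is such a bond, reflect through it. Both copies are minimizers, and one has fewer such bonds. So $u$ is constant, which proves (S2).

For (S3), apply the same argument to the lowest eigenvalue minus $J\sum_r\mathcal E_L(\zeta_r)$. This difference vanishes on constant configurations. ∎

By joint spectral decomposition, $u_r$ and $\zeta_r$ may be mutually commuting Hermitian operators acting on additional degrees of freedom. We evaluate the inequalities in the restriction of an invariant state to an $L\times L$ box. Boundary terms are $O(L)$ and disappear per tube as $L\to\infty$.

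### S3. Order in every layer

Fix a ground state and a layer $x$. Let $\sigma_a$ be the positive, even measure with Fourier coefficients $\langle S^a_{x0}S^a_{xr}\rangle$. Put

$$c_a(k)=\sum_re^{ik\cdot r}\big\langle[S^a_{x0},[H,S^a_{xr}]]\big\rangle ,$$

which is a real, even trigonometric polynomial. The symbol $dk$ denotes normalized measure on the Brillouin zone.

**Lemma 3.** *For $a=1,2$ we have $c_a\ge0$ and, away from $k=0$,*

$$d\sigma_a\le\tfrac12\sqrt{c_a/(JD)}\,dk .\tag{S4}$$

*Proof.* Let $f,g$ be real, even, finitely supported functions on $\mathbb Z^2$. Attach to each tube a pointer in a centered Gaussian state with $\langle q_r^2\rangle=1$ and $\langle p_r^2\rangle=\frac14$. Apply the unitary

$$\exp\Big[-i\xi\sum_rp_r(f*S^a_x)_r\Big].$$

It shifts $q$ by $\xi f*S^a_x$. It also rotates the spin at $r$ about axis $a$ by the angle $\xi(f*p)_r$.

Expand each local term of $H$ in these angles. The energy per tube rises by $\frac{\xi^2}8\int\hat f^2c_a\,dk+O(\xi^3)$, uniformly in $L$.

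Now evaluate (S2) in the resulting state, with $u=-\xi\,g*q$. Divide by $L^2$ and let $L\to\infty$. Then divide by $\xi^2$ and let $\xi\to0$. This gives

$$J\int\hat f\hat gD\,d\sigma_a\le\int\Big(\tfrac18\hat f^2c_a+\tfrac J2\hat g^2D\Big)dk .$$

By uniform approximation, this holds for all real, even, continuous $\hat f,\hat g$. Taking $g=0$ shows that $c_a\ge0$.

Let $\varphi\ge0$ be even and continuous, and vanish near $k=0$. Let $\tilde c$ be $c_a$ plus a positive constant. Choose

$$\hat f^2=2\varphi/\sqrt{JD\tilde c},\qquad\hat g=\hat f\sqrt{\tilde c/(4JD)} .$$

Then $\int\varphi\,d\sigma_a\le\frac12\int\varphi\sqrt{\tilde c/(JD)}\,dk$. Let $\tilde c\downarrow c_a$. ∎

*Proof of (i).* By (S4) there is no atom at $(\pi,\pi)$, so $\langle b_{xr}\rangle$ is the same on both sublattices. In a pure phase, the atom of $\sigma=\sigma_1+\sigma_2$ at $k=0$ equals $|\psi_x|^2$. Average the state with its image under $r_1\leftrightarrow r_2$. This gives a ground state with the same atom.

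Let $e_a$ be its nearest-neighbor correlation $\langle S^aS^a\rangle$ in layer $x$, and put $e=e_1+e_2$. Let $e_*$ be the maximum of $e$ over all invariant states. A product state gives $e_*\ge\frac14$. With $\eta'=\eta+|\zeta|$, Lemma 1 gives

$$e_*-C\eta'\le e\le e_* .$$

Rotate the two sublattices by $\pm\pi/2$ about axis 1. This shows $e_1-e_3\le e_*$, and likewise $e_2-e_3\le e_*$. Hence $e-2e_3\le2e_*$.

In $c_a$, the term $A$ contributes nothing, and the $\zeta$ term contributes $O(|\zeta|J)$. The commutators with $T$ reverse a site parity, so they contribute $O(\lambda\varepsilon)=O(\eta J)$ by (S1). Including the transverse bonds,

$$c_1+c_2=4J(e-2e_3\gamma_k)+O(\eta'J).$$

For $\gamma_k\ge0$,

$$e-2e_3\gamma_k=(1-\gamma_k)e+\gamma_k(e-2e_3)\le e_*(1+\gamma_k).$$

Insert (S4) and $\sqrt{c_1}+\sqrt{c_2}\le\sqrt{2(c_1+c_2)}$ into the sum rule $e=\int\gamma_k\,d\sigma$, and drop the region $\gamma_k<0$. We obtain

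$$|\psi_x|^2\ge e_*-I\sqrt{e_*/2}-C\eta',\qquad I=\int_{\gamma_k>0}\gamma_k\sqrt{\frac{1+\gamma_k}{1-\gamma_k}}\,dk .$$

The integral is the known constant $I\approx0.65$ [14,16], and we need only $I<0.66$. The right side increases with $e_*$ for $e_*\ge\frac14$. Therefore $|\psi_x|^2\ge0.0166-C\eta'\ge1/64$ for small $c_0$. ∎

### S4. Decorrelation of different layers

**Lemma 4.** *Let $x'\ne x$.*

*(a) In a pure phase, $|\langle b^\dagger_{x'r}b_{xr}\rangle-\psi^*_{x'}\psi_x|\le C\eta^{1/4}$.*

*(b) Suppose that $\rho=\mathcal E'(\zeta)$ exists. In any invariant state with $\langle H^{(x)}\rangle\le J(\mathcal E+16\eta)$,*

$$\langle\nu_x\rangle=\rho+o(1),\qquad\langle\nu_x\nu_{x'}\rangle=\rho\langle\nu_{x'}\rangle+o(1)$$

*as $\eta\to0$. The errors depend only on $\eta$ and $\zeta$.*

*Proof.* (a) For an integer $\ell\ge1$, define convolution operators with symbols

$$F=(1-D/8)^\ell,\qquad G=(1-F)/D .$$

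Both are trigonometric polynomials, with $0\le F\le1$ and $0\le G\le\ell/8$. Take $a,a'\in\{1,2\}$, and use (S2) for $H^{(x)}$ with $u=\xi\,GS^{a'}_{x'}$. Since $G^2D\le\ell/8$ and the total mass of $\sigma_{a'}$ is at most $\frac14$, Lemma 1 gives

$$16\eta+\xi\big\langle S^a_x\,(1-F)S^{a'}_{x'}\big\rangle+\xi^2\ell/64\ge0$$

for all real $\xi$. The expectation in the middle is therefore at most $\sqrt{\eta\ell}$ in modulus.

In a pure phase, the centered fields have no spectral atom at $k=0$. Cauchy-Schwarz and (S4), with $c_a\le CJ$, give

$$\big|\langle S^a_x\,FS^{a'}_{x'}\rangle-\langle S^a_x\rangle\langle S^{a'}_{x'}\rangle\big|\le C\int FD^{-1/2}dk\le C\ell^{-1/2}.$$

Add the two estimates and choose $\ell=\lceil\eta^{-1/2}\rceil$.

(b) Use (S3) with $\zeta_r=\zeta+\xi v_r$, where $v_r=1$ or $v_r=\nu_{x'r}$. As $v_r$ is a projector,

$$16\eta+\xi\langle v\nu_x\rangle\ge\langle v\rangle\big[\mathcal E(\zeta+\xi)-\mathcal E(\zeta)\big].$$

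Take $\xi=\pm\sqrt\eta$. ∎

### S5. Pitch and modulus

For the interface $y$ between layers $y$ and $y+1$, put $\Pi_y=P_yP_{y+1}$ in each tube. Number conservation gives

$$W_y:=-\Pi_yT_yRT_y\Pi_y=-\big(Kb^\dagger_{y+1}b_y+\mathrm{H.c.}\big)+w_y .\tag{S5}$$

Here $w_y$ is diagonal in the four doublet states, and $\|w_y\|\le\lambda^2/\Gamma$.

The same $K$ appears on odd tubes, because $\Theta$ both conjugates $K$ and exchanges $b$ with $b^\dagger$. The function $w_y$ of $\nu_y,\nu_{y+1}$ is also the same on both sublattices.

Let $\mathcal F$ be a set of one or two interfaces. Let $H_{\mathcal F}$ be $H$ with $T_y$ replaced by $W_y$ for $y\in\mathcal F$. Call an invariant state *paired* if $\langle1-P\rangle\le C_1\varepsilon^2$ on every site, for a sufficiently large universal $C_1$.

**Lemma 5.** *For each ground state $\omega$ there is a paired state $\omega'$ whose one- and two-site expectations differ from those of $\omega$ by $O(\varepsilon)$, and such that*

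$$\langle H_{\mathcal F}\rangle_\chi\ge\langle H_{\mathcal F}\rangle_{\omega'}-C\varepsilon^2(\lambda+J)\quad\text{for every paired }\chi .\tag{S6}$$

*Proof.* We use a Schrieffer-Wolff rotation [17] at the chosen interfaces only. In each tube put

$$Y_y=RT_y\Pi_y-\Pi_yT_yR,\qquad\|Y_y\|\le\varepsilon .$$

Let $Y$ be the sum of these operators over $y\in\mathcal F$ and over all tubes. Then $e^Y$ is a product of single-tube unitaries, each within $C\varepsilon$ of the identity.

Let $\omega'$ be the image of $\omega$ under $e^Y$. It is paired by Lemma 1, and it minimizes the energy of $e^YHe^{-Y}$. It remains to show that $e^YHe^{-Y}-H_{\mathcal F}$ has expectation $O(\varepsilon^2(\lambda+J))$ in every paired state.

Write $H=\mathcal A+H_1$, where $\mathcal A$ is the sum of all the $A$'s. Since $\Pi_yT_y\Pi_y=0$,

$$[Y_y,\mathcal A]=T'_y-T_y,\qquad T'_y=(1-\Pi_y)T_y(1-\Pi_y).$$

The local terms of $H_1$ and $[Y,\mathcal A]$ have norm at most $C(\lambda+J)$. Hence

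$$e^YHe^{-Y}=H+[Y,\mathcal A]+[Y,H_1]+\tfrac12[Y,[Y,\mathcal A]]+O(\varepsilon^2(\lambda+J))$$

in norm per tube. Besides $H-\sum_{\mathcal F}T_y$, three kinds of terms appear.

- The term $T'_y$ has expectation at most $\lambda\langle1-\Pi_y\rangle\le C\lambda\varepsilon^2$ in modulus.
- The term $\frac12[Y_y,T_y+T'_y]$ has $\Pi_y$-block exactly $W_y$. By (S1), its remainder has expectation $O(\lambda\varepsilon^2)$.
- Every other commutator pairs $Y_y$ with a transverse bond, a $\zeta$ term, or $T$ or $T'$ at an adjacent interface. It has norm $O(\varepsilon(\lambda+J))$ and reverses the parity of some site. By (S1), its expectation is $O(\varepsilon^2(\lambda+J))$. ∎

*Proof of (ii).* Take $\mathcal F=\{x\}$ and put $Z=\langle b^\dagger_{x+1}b_x\rangle_{\omega'}$. Obtain $\chi$ from $\omega'$ by a common $U(1)$ rotation of all layers beyond $x$. This multiplies $Z$ by an arbitrary phase and changes no other term of $H_{\mathcal F}$. With the best phase, (S6) gives

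$$|KZ|\big(1-\cos\arg(KZ)\big)\le C\frac{\lambda^2}{\Gamma}\,\frac{\lambda+J}\Gamma .$$

By Lemma 4(a), $Z=\psi^*_{x+1}\psi_x+O(\eta^{1/4})$. By (i), $|Z|\ge1/128$ for small $c_0$. Therefore

$$|\arg(KZ)|^2\le C\frac{\lambda+J}{\kappa\Gamma},\qquad\arg(KZ)=Q-\arg\frac{\psi_{x+1}}{\psi_x}+O(\eta^{1/4})\pmod{2\pi}.$$

This proves (4). ∎

*Proof of (iii).* Let $\mathcal E$ be differentiable at $\zeta$. Define $m(\zeta)$ as the maximum of $|\langle b\rangle|$ over ground states of the isolated spin-$\frac12$ layer. Section S3 applies to that layer. Thus $m\ge1/8$, and $\langle b\rangle$ is the same on both sublattices.

For the upper bound, apply the reset of Lemma 1. It turns layer $x$ into a spin-$\frac12$ state with the same $\psi_x$ and excess energy at most $16\eta J$. By compactness, limits of such states as $\eta\to0$ are ground states of the layer. Hence $|\psi_x|\le m+o(1)$, uniformly.

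For the lower bound, let $\mathcal F$ consist of the interfaces adjacent to layer $x$. Obtain $\chi$ from $\omega'$ by replacing layer $x$ with an independent layer ground state having $\langle b\rangle=m\psi_x/|\psi_x|$. This does not increase $\langle H^{(x)}\rangle$. Since $\lambda/\Gamma\to0$ in the stated limit, (S6) gives

$$\sum_{y\in\mathcal F}\big(\langle W_y\rangle_\chi-\langle W_y\rangle_{\omega'}\big)\ge-o(\lambda^2/\Gamma).$$

On the doublet states, $w_y$ is a linear combination of $1,\nu_x,\nu_{x'},\nu_x\nu_{x'}$ with coefficients $O(\lambda^2/\Gamma)$, where $x'$ is the neighboring layer. Apply Lemma 4(b) to $\omega$ and to $\chi$. It shows that the contributions of $w_y$ cancel up to $o(\lambda^2/\Gamma)$.

For the hopping part of (S5), use Lemma 4(a) and (ii). We are left with

$$2\kappa\,(m-|\psi_x|)\sum_{x'}|\psi_{x'}|\le o(1),$$

where the sum runs over the one or two neighboring layers. By (i), $|\psi_x|\ge m-o(1)$. ∎

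### S6. The two tube models

*The $s$-$p$ chain.* The one-body levels are $\epsilon_\pm=\pm E$. On the three two-atom singlets, the interaction lies between $-U$ and $-3U/4$. Hence $E_2=-2E-E_b$, with $3U/4\le E_b\le U$.

Set $\mu=E_2/2$. The vacuum and the lowest singlet then have energy zero. The interaction is at least $-3U/2$ for three atoms and equals $-11U/4$ for four. This gives the following lower bounds for the other levels.

| States | Lower bound on $A$ |
|---|---|
| One atom | $E_b/2$ |
| Triplets | $2E+E_b$ |
| Excited singlets | $2E-U/4$ |
| Three atoms | $2E-3U/8$ |
| Four atoms | $4E-5U/4$ |

All are positive for $0<U<3E$, which proves (P).

Write $|1\rangle=\sum\Phi_{ij}c^\dagger_{i\uparrow}c^\dagger_{j\downarrow}|0\rangle$, with $\Phi$ real and symmetric. Work in the one-body eigenbasis $u_-=(\cos\vartheta,-\sin\vartheta)$ and $u_+=\partial_\vartheta u_-$. Either spin can hop first, and $t$ is symmetric, so (3) becomes

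$$K=2\sum_{i,j=\pm}\frac{(t\Phi)_{ij}(t\Phi)_{ji}}{\epsilon_i+\epsilon_j-E_2}.\tag{S7}$$

This is analytic in $U$ on $(0,3E)$, because the lowest singlet is nondegenerate.

The interaction energy of $u_-\otimes u_-$ is $-U(1-\frac14\sin^4\vartheta)$. First-order perturbation theory gives

$$\Phi_{--}=1+O(U^2),\qquad\Phi_{++}=O(U),\qquad\Phi_{-+}=a+O(U^2),\qquad a=-\frac{U\sin^3\vartheta\cos\vartheta}{8E}.$$

Put

$$\tau(\vartheta)=u_-^Ttu_-=-\sin\vartheta\cos\vartheta\,(t_s\cot\vartheta-t_p\tan\vartheta+\beta-i\alpha).$$

Since $\tau'=2t_{-+}$, we have $(t\Phi)_{--}=\tau(\vartheta+a/2)+O(U^2)$. The $(-,-)$ term of (S7) has denominator $E_b$, of order $U$, while the other terms are $O(U)$. Thus

$$K=\frac2{E_b}\big[\tau(\vartheta+a/2)^2+O(U^2)\big],$$

which gives (5). The function $t_s\cot\vartheta-t_p\tan\vartheta$ has negative derivative and runs from $+\infty$ to $-\infty$. This proves the statements about $Q_0$. Since $Q$ is not constant in $U$, the analytic function $\mathrm{Im}\,K$ has only isolated zeros.

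*The three-orbital chain.* The map $\Theta$ followed by $c_{xi}\to(-1)^{x+i}c_{xi}$ leaves the tube invariant. It exchanges the two- and four-atom states of a site, which are therefore exactly degenerate. A constant phase in $b$ on odd tubes can be removed by a gauge change.

For small $U$, the lowest one-body level is filled and the highest is empty. The zero mode $(c_1-c_3)/\sqrt2$ has attraction $U/2$ and hopping $(t_1+t_3)/2$. Its empty and doubly occupied states form the doublet, and breaking a pair costs $U/2$ to leading order. Hence

$$K=\frac{(t_1+t_3)^2}{U}+o(1/U).$$

For large $U$, the paired states of a site form an open three-site Heisenberg antiferromagnet in the pair pseudospin. Its lowest level is a doublet, in which $|\langle0|c_{i\downarrow}c_{i\uparrow}|1\rangle|=\frac23,\frac13,\frac23$. Breaking a pair costs $U$ to leading order. Hence

$$K=\frac2{9U}\,(4t_1^2+t_2^2+4t_3^2)+o(1/U).$$

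These two limits give (6).
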